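\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\psl}{\widetilde{PSL_{2}(\mathbb{R})}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}

\title{A Height Estimate and the Jenkins--Serrin Theorem in $\psl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Younes' Jenkins--Serrin type theorem for minimal graphs in $\psl$. Comparing the length of each level curve of a solution with its flux turns the polygon inequalities directly into a pointwise height estimate. This estimate replaces the analysis of divergence sets and divergence lines.
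\end{abstract}

\section{Introduction}

Jenkins and Serrin \cite{js} determined when a bounded convex plane domain carries a minimal graph with prescribed boundary values, some of which are infinite. Their theorem has since been extended to $\HH\times\mathbb{R}$ by Nelli and Rosenberg \cite{nr}, to other products in \cite{pin,mrr,em}, to $\psl$ by Younes \cite{younes}, and to general Killing submersions by Del Prete, Manzano and Nelli \cite{dmn}. This paper gives a simpler proof of the theorem of Younes.

The space $\psl$ fibers over $\HH$, and a section over a domain is described by a real function. Let $\Omega\subset\HH$ be a bounded convex domain. Suppose that a finite set $V$ of vertices divides $\partial\Omega$ into open geodesic segments $A_i$, open geodesic segments $B_j$ and open convex arcs $C_l$. Suppose also that the $A_i$ have disjoint closures, and so do the $B_j$. A continuous function is given on each $C_l$. It need not be bounded, and $C_l$ may be geodesic. The \emph{Jenkins--Serrin problem} asks for a minimal section over $\Omega$ which tends to $+\infty$ at the points of the $A_i$, to $-\infty$ at the points of the $B_j$, and to the given data at the points of the $C_l$.

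An \emph{inscribed polygon} is a simple closed geodesic polygon $\mathcal{P}$ all of whose vertices are endpoints of the $A_i$ or the $B_j$. We write $\gamma$ for its length, $\alpha$ for the total length of the $A_i$ it contains, and $\beta$ for that of the $B_j$ it contains.

\begin{thm}[Younes]\label{main}
If there is at least one arc $C_l$, the Jenkins--Serrin problem has a solution if and only if
\begin{equation}\label{JS}
2\alpha<\gamma\quad\text{and}\quad 2\beta<\gamma
\end{equation}
for every inscribed polygon. The solution is unique.

If there is no arc $C_l$, the problem has a solution if and only if $\alpha=\beta$ for $\mathcal{P}=\partial\Omega$ and \eqref{JS} holds for every other inscribed polygon. The solution is unique up to an additive constant.
\end{thm}

The proofs cited above construct approximate solutions, describe how these might diverge, and use \eqref{JS} to exclude each possibility. In \cite{js,nr,pin,younes} the description is a structure theorem for the divergence set of a monotone sequence. In \cite{mrr,dmn} it is Mazet's theory of divergence lines \cite{mazet}, and in \cite{em} it is a blow-up analysis of a regularized equation. There is also a variational approach in Euclidean space, due to Massari \cite{massari} and Giusti \cite{giusti80}, which studies the sets where a generalized solution in the sense of Miranda is infinite.

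Here we bound the approximate solutions directly. The polygon inequalities force the length of a high level curve to exceed its flux by some $\delta>0$. By the coarea formula, the integral of this excess over all levels is at most $3\Area(\Omega)$. Hence such levels fill an interval of length at most $3\Area(\Omega)/\delta$. This is Theorem \ref{height}, and it is the new ingredient. The closest idea I know of is the integration of perimeter inequalities over level sets, which is used in the variational theory to bound the functional from below; see \cite{giusti76,giusti80}.

The estimate is uniform up to the boundary, so one elementary barrier then gives all the boundary values, finite or infinite. Besides the divergence analysis, we thus dispense with the Plateau problem, curvature estimates for stable surfaces, Scherk type barriers, the straight line lemma and the reflection principle, all of which enter \cite{younes}. Nor do we use the regularity theory of minimizing boundaries. What we quote is textbook elliptic theory \cite{gt}, the Jacobi equation and Crofton's formula. The auxiliary lemmas are classical in substance and are proved in full. The gradient estimate follows Korevaar \cite{kor} and Spruck \cite{spruck}, and the barrier is the usual logarithmic one \cite[Chapter 14]{gt}. The conjugate function, its use for necessity and uniqueness, and the reduction of the second case of Theorem \ref{main} to the first all come from \cite{js}.

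Section 2 fixes the model and the equation. Sections 3 and 4 contain the gradient estimates and the Dirichlet problem with bounded data, and Section 5 treats the conjugate function. The height estimate is proved in Section 6, which depends only on Section 2. Theorem \ref{main} is proved in Section 7.

\section{Minimal Graphs in $\psl$}

We use the half-plane model of $\HH$. Then $\psl$ is $\HH\times\mathbb{R}$ with the metric
\[
\frac{dx^2+dy^2}{y^2}+\Big(dz+\frac{dx}{y}\Big)^2 ,
\]
and $\xi=\partial_z$ is a unit Killing field. Sections are graphs $z=u(x,y)$. Another choice of zero section adds a smooth function on $\HH$ to $u$, which does not affect Theorem \ref{main}. The symbols $\nabla$, $\dv$, the distance $d$ and the length $|\Gamma|$ of a curve refer to $\HH$. Put
\[
Z=y\,\partial_x,\qquad W=\sqrt{1+|\nabla u+Z|^2},\qquad X_u=\frac{\nabla u+Z}{W}.
\]
The upward unit normal $N$ of the graph projects to $-X_u$, and $\la N,\xi\ra=1/W$. The graph is minimal if and only if
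\begin{equation}\label{mse}
\dv X_u=0 ,
\end{equation}
and a smooth function satisfying \eqref{mse} will be called a \emph{solution}. In expanded form the equation reads
\begin{equation}\label{mse2}
\tr\big(Q\,(\nabla^2u+\nabla Z)\big)=0,\qquad Q=\mathrm{Id}-X_u\otimes X_u ,
\end{equation}
where $Q$ has eigenvalues $1$ and $W^{-2}$.

Since $\dv Z=0$, constants are solutions. By the maximum principle, a solution which is continuous on the closure of a bounded domain therefore attains its extrema on the boundary. The map $(x,y,z)\mapsto(-x,y,-z)$ is an isometry. So each statement below has a mirror image, in which upper and lower bounds are exchanged, as are the $A_i$ and the $B_j$. We refer to this as \emph{symmetry}.

We need two pointwise inequalities:
\begin{gather}
0\leq|\nabla u|-\la X_u,\nabla u\ra\leq3,\label{defect}\\
\la X_u-X_v,\nabla u-\nabla v\ra>0\quad\text{wherever }\nabla u\neq\nabla v.\label{monotone}
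\end{gather}
The first holds because $|X_u|<1$, $|Z|=1$ and
\[
\la X_u,\nabla u\ra=W-W^{-1}-\la X_u,Z\ra\geq W-2\geq|\nabla u|-3 .
\]
The second expresses the strict convexity of $G\mapsto\sqrt{1+|G|^2}$.

\section{Gradient Estimates}

In Sections 3--5, $\Omega$ is any bounded convex domain of $\HH$, and constants may depend on it. The letter $D$ denotes a subdomain of $\Omega$.

\begin{lem}\label{grad}
Let $u\in C^\infty(\overline D)$ be a solution with $|u|\leq M$.
\begin{enumerate}
\item[(i)] We have $\max_{\overline D}W\leq\Lambda\max_{\partial D}W$, where $\Lambda$ depends only on $M$.
\item[(ii)] If $D$ is a disc with center $p$ and radius $r$, then $W(p)$ is bounded in terms of $M$ and $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider on $\psl$ the function $h=z+M+1$ in case (i), and $h=z+M+1-(2M+1)\,d(p,\cdot)^2/r^2$ in case (ii). Its gradient $\overline\nabla h$ and its Hessian are invariant under vertical translations, so over $\overline\Omega$ they are bounded by a constant $c$. We also take $c$ so large that $\Ric\geq-c$. On the minimal graph $\Sigma$ of $u$ we have $|\Delta_\Sigma h|\leq2c$, and the Jacobi equation for $\la N,\xi\ra$ gives
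\[
\Delta_\Sigma W^{-1}=-\big(|\mathrm{II}|^2+\Ric(N,N)\big)W^{-1}\leq c\,W^{-1}.
\]
Fix $\kappa>0$ with $\kappa^2/4-2c\kappa\geq c$. Let $\mu=e^{\kappa h}-1$, and let $m>0$ be the maximum of $\mu W$ on $\Sigma$.

Suppose that $m$ is attained at an interior point. There $\mu-m/W$ attains its maximum $0$, so
\[
e^{\kappa h}\big(\kappa^2|\nabla_\Sigma h|^2-2c\kappa\big)\leq\Delta_\Sigma\mu\leq cm/W=c\mu<c\,e^{\kappa h}.
\]
Hence $|\nabla_\Sigma h|<1/2$. Since $1=\la\overline\nabla h,\xi\ra\leq|\nabla_\Sigma h|+c/W$, we get $W<2c$ at that point.

In case (i) we have $1\leq h\leq2M+1$ on $\Sigma$, and the claim follows whether the maximum is interior or not. In case (ii) we have $\mu\leq0$ on $\partial\Sigma$, so the maximum is interior and $(e^\kappa-1)W(p)\leq m\leq2c\,e^{\kappa(2M+1)}$.
\end{proof}

For solutions of \eqref{mse}, a bound on $|u|+|\nabla u|$ gives bounds on all derivatives on compact subsets. These bounds hold up to the boundary when the domain and the boundary values are smooth. This is the H\"older estimate for the gradient followed by Schauder theory \cite[Chapters 13 and 6]{gt}. Thus (ii) yields the following.

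\medskip
\noindent\textbf{Compactness principle.} A locally uniformly bounded sequence of solutions has a subsequence converging smoothly on compact sets to a solution.

\begin{lem}\label{barrier}
Let $D$ be convex and $g\in C^2(\overline\Omega)$. Let $u\in C(\overline D)$ be a solution in $D$ with $u\leq g$ on $\partial D$ and $u\leq g+M$ in $D$. Then
\[
u\leq g+L\,d(\cdot,\partial D)\quad\text{in }D,
\]
where $L$ depends only on $M$ and on a bound for the $C^2$ norm of $g$, and not on $D$.
\end{lem}

\begin{proof}
Let $s$ be the distance to a geodesic supporting $D$. As $d(\cdot,\partial D)$ is the infimum of these functions, it suffices to prove $u\leq g+Ls$. In $D$ we have $|\nabla s|=1$, $\nabla^2s\geq0$ and $\Delta s=\tanh s\leq s$. For $\kappa\geq1$ put
\[
L=e^{\kappa M},\qquad\theta(s)=\kappa^{-1}\log(1+\kappa Ls)\leq Ls .
\]
Then $\theta'=e^{\kappa(M-\theta)}$, $\theta''=-\kappa\theta'^2$ and $s\theta'\leq1$.

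Suppose that $u-g-\theta(s)$ has a positive maximum. It is attained inside $D$, at a point where $\theta<M$ and therefore $\theta'>1$. At that point
\[
\nabla u=\nabla g+\theta'\nabla s,\qquad
\nabla^2u\leq\nabla^2g+\theta'\nabla^2s+\theta''\,\nabla s\otimes\nabla s .
\]
So $W\leq c\theta'$ and $\tr(Q(\nabla^2g+\nabla Z))\leq c$, where $c\geq1$ depends only on the bound for $g$. Now \eqref{mse2} gives
\[
0\leq c+s\theta'+\theta''W^{-2}\leq c+1-\kappa/c^2 ,
\]
which is false for $\kappa=c^2(c+2)$.
\end{proof}

\section{Preliminary Existence Theorems}

\begin{prop}\label{smooth}
If $D$ is smooth and convex, every $g\in C^\infty(\partial D)$ is the boundary value of a solution $u\in C^\infty(\overline D)$.
\end{prop}

\begin{proof}
Extend $g$ smoothly to $\HH$, and consider the set of $t\in[0,1]$ for which the data $tg$ admit such a solution. It contains $0$. It is open by the implicit function theorem in $C^{2,1/2}(\overline D)$ and elliptic regularity, since the linearized operator $w\mapsto\dv(W^{-1}Q\nabla w)$ has no term of order zero. Uniformly in $t$, the maximum principle bounds $|u|$, Lemma \ref{barrier} and symmetry bound $|\nabla u|$ on $\partial D$, and Lemma \ref{grad}(i) bounds $|\nabla u|$ in $D$. So the set is also closed.
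\end{proof}

\begin{lem}[Boundary values]\label{bv}
Let $D_1\subset D_2\subset\cdots$ be convex domains with union $\Omega$, possibly all equal to $\Omega$. Let $u_n$ be solutions in $D_n$ converging pointwise to $u$, and let $O$ be a disc centered at $q\in\partial\Omega$. Suppose that for large $n$ the $u_n$ are continuous and uniformly bounded above on $\overline{D_n}\cap\overline O$, and that $u_n\leq c$ on $\partial D_n\cap\overline O$. Then $\limsup_{p\to q}u(p)\leq c$.
\end{lem}

\begin{proof}
Let $c+M$ be an upper bound, with $M>0$, and let $r$ be the radius of $O$. Apply Lemma \ref{barrier} in $D_n\cap O$ with $g=c+M\,d(q,\cdot)^2/r^2$. As $q\notin D_n$, we obtain $u_n\leq g+L\,d(q,\cdot)$ there, with $L$ independent of $n$. The same inequality then holds for $u$ in $\Omega\cap O$.
\end{proof}

Fix an increasing sequence of smooth convex domains $\Omega_n$, with $\overline{\Omega_n}\subset\Omega$, whose union is $\Omega$. It exists because convexity in the Klein model is Euclidean convexity. Let $\rho_n:\partial\Omega\to\partial\Omega_n$ be the nearest point projection. It is an orientation preserving homeomorphism, since each outward normal ray of $\partial\Omega_n$ meets $\partial\Omega$ exactly once. Like any projection onto a convex set of $\HH$, it does not increase lengths. It tends uniformly to the identity as $n\to\infty$.

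Let $V\subset\partial\Omega$ be finite, and let $f:\partial\Omega\setminus V\to[-\infty,+\infty]$ be continuous and neither identically $+\infty$ nor identically $-\infty$. Choose $\varphi\in C^\infty(\Omega)$ with boundary values $f$ and with $\inf f\leq\varphi\leq\sup f$. For instance, take the tangent of the bounded harmonic function with boundary values $\arctan f$. The \emph{approximate solutions} for $f$ are the solutions
\[
u_n\in C^\infty(\overline{\Omega_n}),\qquad u_n=\varphi\ \text{ on }\partial\Omega_n ,
\]
given by Proposition \ref{smooth}. They satisfy $\inf f\leq u_n\leq\sup f$. We say that they are \emph{bounded above near} $q\in\overline\Omega$ if $\limsup_n\sup_{O\cap\Omega_n}u_n<\infty$ for some disc $O$ centered at $q$. Boundedness below is defined in the same way.

\begin{prop}\label{limit}
Suppose that the approximate solutions are bounded above near each point of $\Omega\cup\{f<+\infty\}$, and bounded below near each point of $\Omega\cup\{f>-\infty\}$. Then there is a solution $u$ in $\Omega$ with boundary values $f$ on $\partial\Omega\setminus V$ and with $\inf f\leq u\leq\sup f$. In particular, such a solution exists whenever $f$ is bounded.
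\end{prop}

\begin{proof}
By the compactness principle a subsequence converges to a solution $u$ in $\Omega$. Let $q\in\partial\Omega\setminus V$. If $f(q)<c<\infty$, then $\varphi<c$ near $q$ and Lemma \ref{bv} applies. Hence $\limsup_{p\to q}u(p)\leq f(q)$. By symmetry, $\liminf_{p\to q}u(p)\geq f(q)$.
\end{proof}

\section{The Conjugate Function}

Let $u$ be a solution in $\Omega$. Its \emph{flux} across an oriented curve $\Gamma\subset\Omega$ is $F_u(\Gamma)=\int_\Gamma\la X_u,\nu\ra$, where $\nu$ is the unit normal pointing to the right. Boundaries are oriented so that $\nu$ points outward. By \eqref{mse}, $F_u(\Gamma)$ is the increment along $\Gamma$ of a function $\psi$, the conjugate function of $u$. Since $|\nabla\psi|=|X_u|<1$, it extends to a $1$-Lipschitz function on $\overline\Omega$, and its increments define $F_u$ for all curves in $\overline\Omega$. Closed curves have zero flux, and
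\begin{equation}\label{flux}
|F_u(\Gamma)|\leq|\Gamma|,\quad\text{with strict inequality if the arc $\Gamma$ meets $\Omega$.}
\end{equation}
By continuity of $\psi$, we have $F_u(\rho_n(\Gamma))\to F_u(\Gamma)$ for each arc $\Gamma\subset\partial\Omega$.

\begin{lem}\label{infinite}
If $u$ has boundary value $\pm\infty$ on an open geodesic segment $A\subset\partial\Omega$, then $F_u(A)=\pm|A|$.
\end{lem}

\begin{proof}
By symmetry we consider $+\infty$. It suffices to prove $F_u(A')\geq|A'|$ for each compact segment $A'\subset A$. Let $R$ be the region swept out by the inward geodesic segments of a fixed length orthogonal to $A'$, so short that $R\setminus A'\subset\Omega$. Let $M$ be the maximum of $|u|$ on the side of $R$ opposite to $A'$.

For $t>M$ the Lipschitz function $h_t=\min(u/t-1,0)$ vanishes near $A'$, and it varies by at least $1-M/t$ along each of the segments. The area element in Fermi coordinates about $A'$ is at least $1$, so $\int_R|\nabla h_t|\geq(1-M/t)|A'|$. By \eqref{mse} and \eqref{defect},
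\[
\int_{\partial R\setminus A'}h_t\la X_u,\nu\ra=\int_R\la X_u,\nabla h_t\ra\geq\Big(1-\frac Mt\Big)|A'|-\frac3t\Area(R).
\]
As $t\to\infty$, $h_t\to-1$ boundedly on $R\setminus A'$, because $u$ is bounded below there. So the left side tends to $-F_u(\partial R\setminus A')=F_u(A')$.
\end{proof}

\begin{lem}[Comparison]\label{comparison}
Let $u,v$ be solutions in $\Omega$, and let $E$ be a nonempty component of $\{u>v\}$. Suppose that finitely many points divide $\partial\Omega$ into open arcs $\Gamma$, each satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $u-v\to0$ along every sequence in $E$ which tends to a point of $\Gamma$;
\item[(b)] $F_v(\Gamma)=|\Gamma|$ or $F_u(\Gamma)=-|\Gamma|$.
\end{enumerate}
Then $u-v$ is constant in $\Omega$.
\end{lem}

\begin{proof}
Let $h=\tanh(u-v)$ in $E$ and $h=0$ in $\Omega\setminus E$. This function is locally Lipschitz, $0\leq h\leq1$, and
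\begin{equation}\label{green}
\int_{\Omega_n}\la X_u-X_v,\nabla h\ra=\sum_\Gamma\int_{\rho_n(\Gamma)}h\,\la X_u-X_v,\nu\ra .
\end{equation}
In case (a) the term corresponding to $\Gamma$ is at most $2\int_\Gamma h\circ\rho_n$, which tends to $0$ by dominated convergence. If $F_v(\Gamma)=|\Gamma|$, we bound the integrand by $1-\la X_v,\nu\ra$. The term is then at most $|\Gamma|-F_v(\rho_n(\Gamma))$, which tends to $0$. If $F_u(\Gamma)=-|\Gamma|$, we use the bound $1+\la X_u,\nu\ra$ instead.

By \eqref{monotone}, the integrand on the left of \eqref{green} is nonnegative, and positive where $\nabla h\neq0$. Hence $h$ is constant. It is positive on $E$, so $E=\Omega$ and $u-v$ is constant.
\end{proof}

\begin{lem}\label{finite}
If $u$ has finite continuous boundary values on an open arc $C\subset\partial\Omega$, then $|F_u(C)|<|C|$.
\end{lem}

\begin{proof}
Otherwise we may assume by symmetry that $F_u(C)=|C|$. By \eqref{flux} the same equality holds on every subarc. After intersecting $\Omega$ with a small disc centered on $C$, and shortening $C$, we may assume that $u\in C(\overline\Omega)$ and $\overline C\neq\partial\Omega$. Proposition \ref{limit} gives a solution $w$ with boundary values $u+1$ on $C$ and $u$ on $\partial\Omega\setminus\overline C$. Lemma \ref{comparison}, applied to a component of $\{w>u\}$, shows that $w-u$ is constant. This contradicts the boundary values.
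\end{proof}

\section{The Height Estimate}

For a compact set $S\subset\HH$, let $\per(S)$ be the perimeter of its convex hull, a segment being counted twice. Crofton's formula \cite{santalo} provides a smooth measure on the space of geodesics for which the integral of the number of intersections with a curve is twice the length of the curve. Thus $\per(S)$ is the measure of the set of geodesics having points of $S$ on both sides. It follows that $\per$ is monotone under inclusion and continuous for the Hausdorff distance. It also follows that a closed curve passing through all points of $S$ has length at least $\per(S)$, since it crosses each of these geodesics at least twice.

Given sets $S_1,\dots,S_k$ and $I\subset\{1,\dots,k\}$, we write $S_I=\bigcup_{i\in I}S_i$.

\begin{thm}[Height estimate]\label{height}
Let $D\subset\HH$ be a smooth bounded convex domain and $u\in C^\infty(\overline D)$ a solution. Let $S_1,\dots,S_k$ be closed arcs of $\partial D$, and suppose that $u\leq T$ on the rest of $\partial D$. Let $p\in D$ and $\delta>0$ satisfy
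\begin{equation}\label{gap}
\per(\{p\}\cup S_I)\geq2|S_I|+\delta\quad\text{for every }I\neq\emptyset .
\end{equation}
Then
\[
u(p)\leq T+\frac{3\Area(D)}{\delta}.
\]
\end{thm}

\begin{proof}
Assume $u(p)>T$. By Sard's theorem, almost every $t\in(T,u(p))$ is a regular value of both $u$ and $u|_{\partial D}$. Fix such a $t$, and let $E$ be the component of $\{u\geq t\}\subset\overline D$ containing $p$. It is bounded by finitely many disjoint piecewise smooth Jordan curves. None of them lies entirely in $D$, for the maximum principle would give $u\equiv t$ inside it. So $E$ has no holes, and $\partial E$ is a single Jordan curve which surrounds $p$ and meets $\partial D$. Write
\[
\Gamma=\partial E\cap D\subset\{u=t\},\qquad S=\partial E\cap\partial D,\qquad I=\{i:S_i\cap S\neq\emptyset\}.
\]
Since $t>T$, we have $\emptyset\neq S\subset S_I$.

The set $S_I\setminus S$ consists of finitely many arcs, each with an endpoint in $S$. Travel once around $\partial E$, making a detour out and back along each of these arcs. The resulting closed curve has length $|\Gamma|+|S|+2(|S_I|-|S|)$, and its convex hull contains $p$ and $S_I$. So \eqref{gap} gives
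\[
|\Gamma|-|S|\geq\delta .
\]
The outward normal of $E$ along $\Gamma$ is $-\nabla u/|\nabla u|$. The divergence theorem in $E$ therefore gives
\[
\int_\Gamma\frac{\la X_u,\nabla u\ra}{|\nabla u|}=\int_S\la X_u,\nu\ra\leq|S|\leq|\Gamma|-\delta .
\]
Since $|X_u|<1$ on the rest of the level set as well, we conclude that
\[
\int_{\{u=t\}}\Big(1-\frac{\la X_u,\nabla u\ra}{|\nabla u|}\Big)\geq\delta .
\]
Integrate over $t\in(T,u(p))$. The coarea formula and \eqref{defect} yield
\[
\delta\,(u(p)-T)\leq\int_D\big(|\nabla u|-\la X_u,\nabla u\ra\big)\leq3\Area(D).\qedhere
\]
\end{proof}

\section{The Jenkins--Serrin Theorem}

We now prove Theorem \ref{main}. Let $f:\partial\Omega\setminus V\to[-\infty,+\infty]$ denote the prescribed data.

\medskip
\noindent\textbf{Proof of necessity.}
Let $u$ solve the problem, and let $\mathcal{P}$ be an inscribed polygon. By convexity, $\mathcal{P}$ is made of chords through $\Omega$ and of whole arcs $A_i$, $B_j$, $C_l$. Its total flux is zero, so Lemma \ref{infinite} and \eqref{flux} give
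\[
\alpha=-F_u\Big(\mathcal{P}\setminus\bigcup A_i\Big)\leq\gamma-\alpha,\qquad
\beta=F_u\Big(\mathcal{P}\setminus\bigcup B_j\Big)\leq\gamma-\beta .
\]
If $\mathcal{P}$ contains a chord or an arc $C_l$, both inequalities are strict, by \eqref{flux} or Lemma \ref{finite}. Otherwise $\mathcal{P}=\partial\Omega$, there is no arc $C_l$, and $0=F_u(\partial\Omega)=\alpha-\beta$.\hfill$\Box$

\medskip
\noindent\textbf{Proof of existence.}

\smallskip
\noindent\textbf{Step 1.} \emph{There is at least one arc $C_l$.}
Let $K_1,\dots,K_k$ be the closed segments $\overline{A_i}$ together with the single points of $V$ which lie on none of them. These sets are pairwise disjoint. By Proposition \ref{limit} and symmetry, it suffices to show that the approximate solutions $u_n$ are bounded above near each $q\in\overline\Omega\setminus\bigcup K_i$. We first check that
\begin{equation}\label{strict}
\per(\{q\}\cup K_I)>2|K_I|\quad\text{for every }I\neq\emptyset .
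\end{equation}
For a single $K_i$ this is the triangle inequality, which is strict because $q\notin K_i$. By monotonicity, \eqref{strict} follows whenever $K_I$ includes at most one segment. If it includes two or more, consider the convex hull of these segments. If the hull is itself a segment, it is longer than $|K_I|$, by disjointness. If not, its boundary is an inscribed polygon containing them, and $\gamma>2\alpha\geq2|K_I|$. This proves \eqref{strict}.

Choose $\delta>0$ and closed arcs $S_i\subset\partial\Omega$ containing $K_i$ in their interiors, so close to $K_i$ that $\per(\{q\}\cup S_I)\geq2|S_I|+2\delta$ for every $I\neq\emptyset$. By continuity of $\per$, for all $p$ in a disc $O$ about $q$ and all large $n$,
\[
\per\big(\{p\}\cup\rho_n(S_I)\big)\geq2|S_I|+\delta\geq2|\rho_n(S_I)|+\delta .
\]
The closure of $\partial\Omega\setminus\bigcup S_i$ is a compact subset of $\{f<+\infty\}$, so $\varphi$ is bounded above near it by some $T$. Hence $u_n\leq T$ on $\partial\Omega_n\setminus\bigcup\rho_n(S_i)$ for large $n$. Theorem \ref{height} now gives $u_n\leq T+3\Area(\Omega)/\delta$ in $O\cap\Omega_n$, as required.

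\smallskip
\noindent\textbf{Step 2.} \emph{There is no arc $C_l$.}
We reduce this case to Step 1 in the manner of \cite{js}. The sides alternate between the two families, so there are at least four. Let $A_1,B_1,A_2,B_2$ be consecutive. For $i=1,2$, prescribe $0$ on $A_i$ and on all the $B_j$, and $+\infty$ on the remaining sides. These data satisfy \eqref{JS}, even for $\mathcal{P}=\partial\Omega$, because $A_i$ no longer counts in $\alpha$. Step 1 gives a solution $U_i^+\geq0$. In the same way, for $j=1,2$ there is a solution $U_j^-\leq0$ with values $0$ on $B_j$ and on all the $A_i$, and $-\infty$ on the remaining sides.

By Proposition \ref{limit} there is a solution $v_n$ with values $n$ on the $A_i$ and $0$ on the $B_j$, and $0\leq v_n\leq n$. We regard it as a continuous function on $\overline\Omega\setminus V$. Put
\[
c_n=\sup_\sigma\,\min_\sigma v_n\in[0,n],\qquad w_n=v_n-c_n ,
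\]
where $\sigma$ runs over the paths in $\overline\Omega\setminus V$ from $A_1$ to $A_2$. By definition, no component of $\{w_n>0\}$ meets both $A_1$ and $A_2$. No component of $\{w_n<0\}$ meets both $B_1$ and $B_2$, since a path from $B_1$ to $B_2$ meets every $\sigma$. We claim that
\begin{equation}\label{trap}
\min(U_1^-,U_2^-)\leq w_n\leq\max(U_1^+,U_2^+)\quad\text{in }\Omega .
\end{equation}
Suppose that the upper bound fails at $p$. The component of $\{w_n>0\}$ containing $p$ misses $A_i$ for some $i\in\{1,2\}$, and it contains the component $E$ of $\{w_n>U_i^+\}\cap\Omega$ through $p$. So $w_n\leq0=U_i^+$ at any limit point of $E$ on $A_i$. The same is true on the $B_j$, where $w_n=-c_n$. On the remaining sides $U_i^+=+\infty$, and $E$ has no limit points there. Thus condition (a) of Lemma \ref{comparison} holds on every side, and $w_n-U_i^+$ is constant. This is impossible, because $w_n$ is bounded and $U_i^+$ is not. The lower bound follows by symmetry.

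By \eqref{trap} we may pass to a subsequence along which $w_n$ converges to a solution $u$, $n-c_n\to a$ and $c_n\to b$. Here $a,b\in[0,\infty]$ and $a+b=\infty$. Near each point of the $A_i$, the $w_n$ are uniformly bounded below by \eqref{trap}. If $a<\infty$ they are also uniformly bounded above, since $w_n\leq n-c_n$. So Lemma \ref{bv} and its mirror image show that $u$ has boundary value $a$ on all the $A_i$. Likewise it has boundary value $-b$ on all the $B_j$.

If $a<\infty$, then $b=\infty$, and Lemmas \ref{infinite} and \ref{finite} give
\[
0=F_u(\partial\Omega)<\sum|A_i|-\sum|B_j|=0 ,
\]
a contradiction. Hence $a=\infty$. By symmetry $b=\infty$, and $u$ solves the problem.\hfill$\Box$

\medskip
\noindent\textbf{Proof of uniqueness.}
Let $u$ and $v$ be distinct solutions of the problem, say with $u>v$ somewhere. In Lemma \ref{comparison}, the arcs $C_l$ satisfy (a), while the $A_i$ and $B_j$ satisfy (b) by Lemma \ref{infinite}. So $u-v$ is a nonzero constant, which can happen only if there is no arc $C_l$.\hfill$\Box$

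\end{document}
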